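\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Which evolutions of the vorticity-area density occur in two-dimensional viscous flows, and how fast}

\medskip Abstract
\end{center}

\noindent Three results are proved for unforced, doubly periodic flows. 1) Every anti-diffusion of the vorticity-area density that is compatible with a given stationary flow is reproduced, to any accuracy, by Navier-Stokes solutions with uniformly bounded vorticity. 2) Any admissible change of this density, including the loss of almost all the enstrophy, can be completed in a time $O((\ln R)^{3/2})$, where $R$ is the Reynolds number based on the largest initial vorticity gradient. A time of order $\ln R$ is necessary. 3) The moment identities proposed by Capel and Pasmanter as a test of statistical equilibrium can all hold for a flow that is not a Gibbs state at any temperature.

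\section{Introduction}

A freely decaying two-dimensional flow at high Reynolds number usually settles into a quasi-stationary structure (QSS) \cite{McW}. On the way it keeps nearly all its energy, while the areas occupied by the different vorticity values change substantially. Capel and Pasmanter \cite{CP} showed that the density $G(\sigma,t)$ of these areas obeys an exact equation with a negative diffusion coefficient $-D(\sigma,t)$. They computed $D$ in special cases, and suggested classifying flows by $D$ and looking for a closure. They also proposed a test of the statistical theory of Miller, Robert and Sommeria \cite{Miller,RS}, based on the moments of $G$. Their equation does not tell which coefficients $D$ actually occur, nor how long the process takes.

Later work has mainly shown that $G$ cannot change quickly. For fixed bounded data and a fixed time, $G$ is conserved in the inviscid limit \cite{CDE}. Dritschel, Tran and Scott \cite{DTS} argued, with numerical support, that the enstrophy dissipation vanishes like the inverse logarithm of the Reynolds number. Rigorous logarithmic upper bounds follow from passive-scalar estimates \cite{CDL,BN,Seis}.

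Less is known in the opposite direction, because an unforced flow has to stir itself. The examples of \cite{JY} and the numerical maximizers of \cite{MPY}, reviewed in \cite{Protas}, lose an amount of enstrophy that vanishes with the viscosity. Very fast growth of vorticity gradients is known near hyperbolic points \cite{KS,CZ}, but these results do not control a fixed fraction of the area. To our knowledge, the fastest proven mechanism for a change of order one in $G$ is shear, which needs a time of the order of the cube root of the Reynolds number, see e.g.\ \cite{BMV}.

Here we prove the converse of the evolution law of \cite{CP} and replace the cube root by a power of a logarithm. The flows are built from Kelvin waves \cite{CC} on widely separated scales. Adding such waves one after another is an idea found in \cite{FH}; related multiscale constructions appear in \cite{Chev,CMZ,ABC}, and the link between nested layers and martingales in \cite{BSV}. What is new is a choice of layers that produces nearly exponential stretching on almost the whole domain, with an arbitrarily small change of vorticity.

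The paper is organized as follows. Section 2 states the results on the evolution of $G$, and Section 3 constructs the flows. Section 4 deals with the test of the statistical theory. The last Section summarizes the results and their limits. The technical proofs are in the Appendix.

\section{Vorticity-area distribution}

\subsection{Time evolution}

The domain is $A=(\mathbb R/2\pi\mathbb Z)^2$. Areas are measured as fractions of $A$, and $\langle\cdot\rangle$ is the area average. With $k^\perp:=(k_2,-k_1)$, the vorticity has zero mean and solves
\begin{equation}
\partial_t\omega+v\cdot\nabla\omega=\nu\Delta\omega,\qquad v=\nabla^\perp\psi,\qquad-\Delta\psi=\omega. \label{NS}
\end{equation}
The probability measure $G(\sigma,t):=\langle\delta(\sigma-\omega)\rangle$, also written $G(t)$, satisfies \cite{CP}
\begin{equation}
\partial_tG=-\partial_\sigma^2(DG),\qquad DG:=\nu\langle\delta(\sigma-\omega)|\nabla\omega|^2\rangle\ge0. \label{anti}
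\end{equation}

Write $g\succeq g'$ if $\int\phi\,g\ge\int\phi\,g'$ for all convex $\phi$. By (\ref{anti}), $G(t)\succeq G(t')$ for $t\le t'$. Strassen's theorem \cite{Strassen} says that $g\succeq g'$ if and only if there are random variables $Z,Z'$ with these laws and $E[Z|Z']=Z'$. Let $d(g,g')$ be the Wasserstein distance, i.e., the minimum of $E|Z-Z'|$ over all couplings, and let $\Gamma_n$ denote the $n$-th moment. For $g\succeq g'\succeq g''$ on $[-2,2]$, Strassen's coupling gives
\begin{equation}
d(g,g')^2\le\Gamma_2(g)-\Gamma_2(g')\le4\,d(g,g''). \label{sandwich}
\end{equation}

We choose the unit of time so that the prescribed vorticity values lie in $[-1,1]$. The Reynolds number based on the finest scale of the initial field $\omega_0$ is
\[
R:=\frac1{\nu\max|\nabla\omega_0|^2}.
\]
In particular $D(\sigma,0)\le1/R$.

\subsection{The possible evolutions}

Let $\bar\omega$ be a smooth solution of the Euler equations for $t\ge0$, with velocity $\bar v$ and constant distribution $\bar G$. We say that a smooth solution of (\ref{NS}) \emph{$\varepsilon$-follows} $\bar\omega$ on $[0,\tau]$ if
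\[
|\omega|\le1+\varepsilon\quad\text{and}\quad\|v-\bar v\|_2\le\varepsilon\qquad\text{for }0\le t\le\tau .
\]

\begin{theorem}
Let $\bar\omega$ be stationary. Let $g_r$, $0\le r\le1$, be a $d$-continuous family of probability measures on $[-1,1]$ with
\begin{equation}
g_r\succeq g_{r'}\succeq\bar G\qquad\text{for }r\le r'. \label{adm}
\end{equation}
For each $\varepsilon\in(0,1)$ there is $c>0$ with the following property. For every large enough $\tau$ and every $\nu<\nu_0(\tau)$, some solution of (\ref{NS}) $\varepsilon$-follows $\bar\omega$ on $[0,\tau]$ and satisfies
\[
\sup_{0\le r\le1}d\bigl(G(r\tau),g_r\bigr)\le\varepsilon,\qquad R\ge\exp(c\sqrt\tau).
\]
\end{theorem}

No stability of $\bar\omega$ is assumed. Condition (\ref{adm}) is also necessary for the conclusion to hold for all $\varepsilon$. Its first half follows from (\ref{anti}). Its second half holds because $\omega$ tends weakly to $\bar\omega$ as $\varepsilon\to0$, and convex integrals are weakly lower semicontinuous. So (\ref{adm}) describes the possible limiting evolutions completely.

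The diffusion coefficient is reproduced too. Suppose that $\partial_rg=-\partial_\sigma^2(\mathcal Dg)$ with any $\mathcal D\ge0$ of finite integral against $g\,dr$. For smooth $\phi$, equation (\ref{anti}) gives
\[
\int_{r_1}^{r_2}\!dr\int\!d\sigma\,\phi''\,\tau\,(DG)(\sigma,r\tau)=\int\!d\sigma\,\phi\,[G(r_1\tau)-G(r_2\tau)],
\]
so that $\tau DG\to\mathcal Dg$ weakly as $\varepsilon\to0$.

\subsection{The shortest duration}

If only the first and last distributions are prescribed, the flow $\bar\omega$ can be arbitrary and the process can be faster.

\begin{theorem}
Let $\bar\omega$ be any smooth Euler solution, and let $g_0\succeq g_1\succeq\bar G$ be probability measures on $[-1,1]$. Let $\varepsilon\in(0,1)$. For every large enough $\tau$ and every $\nu<\nu_0(\tau)$, some solution of (\ref{NS}) $\varepsilon$-follows $\bar\omega$ on $[0,\tau]$ and satisfies
\[
d(G(0),g_0)\le\varepsilon,\qquad d(G(\tau),g_1)\le\varepsilon,\qquad R\ge\exp(c\,\varepsilon\,\tau^{2/3}),
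\]
where $c>0$ is an absolute constant.
\end{theorem}

On the other hand, every smooth solution with $|\omega_0|\le2$ obeys
\begin{equation}
d(G(0),G(t))^2\le\langle\omega_0^2\rangle-\langle\omega^2(t)\rangle\le\frac{C\,t}{\ln(1+16R)}, \label{limit}
\end{equation}
with an absolute constant $C$. This is a variant of the known bounds \cite{CDL,BN,Seis}; a short proof is included in the Appendix.

\subsection{Examples}

1) Take $\bar\omega=0$, let $g_0$ give equal weights to $\sigma=\pm1$, and let $g_1=\delta(\sigma)$. Then almost all the enstrophy is dissipated by the time $\tau$. Let $\tau_*(R)$ be the infimum of the times in which a solution with $|\omega_0|\le2$ and Reynolds number at least $R$ lowers $\langle\omega^2\rangle$ by $1/2$. Theorem 2 and (\ref{limit}) give, for large $R$,
\begin{equation}
c\ln R\le\tau_*(R)\le C(\ln R)^{3/2}. \label{twosided}
\end{equation}

2) Take $\bar\omega=0$, a random variable $Z$ with $|Z|\le1$ and zero mean, and a continuous nonincreasing function $\ell(r)$ with values in $[0,1]$. The laws $g_r$ of $\ell(r)Z$ satisfy (\ref{adm}). Thus self-similar decay occurs, over a finite range of times, with any bounded profile and any decay law. This includes the truncated algebraic profiles used in \cite{CP} to describe the data of \cite{BW}.

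3) If $\bar\omega$ is stationary and $g_1=\bar G$, then
\[
\|\omega(\tau)-\bar\omega\|_2^2=\langle\omega^2\rangle-\langle\bar\omega^2\rangle-2\langle(\omega-\bar\omega)\bar\omega\rangle\le4\varepsilon+2\varepsilon\|\nabla\bar\omega\|_2 .
\]
So every smooth stationary flow is approached, in the mean square, from every bounded initial distribution $g_0\succeq\bar G$.

\section{Construction of the flows}

\subsection{General considerations}

Let $X_t(a)$ be the flow map of a smooth Euler solution and $F(a,t)=\nabla_aX_t$. For each label $a$, $F$ is a continuous path of matrices of determinant one. We give such paths the uniform topology on $[0,\tau]$, and $\|F\|$ is the operator norm. For a unit vector $e=k_0^\perp$ and a number $b$, define
\[
s_e(t):=\int_0^t|Fe|^2dt',\qquad J_e(t):=\int_0^t|Fe|^{-2}dt',
\]
\begin{equation}
(T_{e,b}F)(t):=F(t)\,\bigl[I-b\,J_e(t)\,e\otimes k_0\bigr]. \label{T}
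\end{equation}
The vector $k:=F^{-T}k_0$ satisfies $k^\perp=Fe$. If $\dot F=SF$, differentiation shows that $T_{e,b}F$ solves the same equation with $S$ replaced by
\begin{equation}
S-b\,k^\perp\otimes k/|k|^2 . \label{gen}
\end{equation}

By a \emph{layer} we mean a set of thin vorticity stripes, initially parallel to $e$. The first lemma shows that $s_e$ governs their viscous decay, and that a stripe of vorticity $b$ changes $F$ into $T_{e,b}F$.

\begin{lemma}
Let $\omega$ be a smooth Euler solution on $[0,\tau]$. Take finitely many disjoint open squares, with a constant unit vector $e=k_0^\perp$ on each. Let $\Theta(a,\xi)$ be smooth, compactly supported in $a$ in their union, and $2\pi$-periodic with zero mean in $\xi$. Fix $\mu\ge0$ and put $\Theta_t:=\exp[\mu s_e(a,t)\partial_\xi^2]\,\Theta$. As $\lambda\to0$ there are smooth solutions $\omega^\lambda$ of (\ref{NS}), with $\nu=\mu\lambda^2$, such that
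\[
\omega_0^\lambda=\omega_0+\Theta+O(\lambda),\qquad|\nabla\omega_0^\lambda|=\lambda^{-1}|\partial_\xi\Theta|+O(1)
\]
uniformly, and
\[
\sup_{t\le\tau}\Bigl(\|v^\lambda-v\|_2+\|\omega^\lambda(X_t(\cdot),t)-\omega_0-\Theta_t\|_2\Bigr)=O(\lambda).
\]
Here $\xi=k_0\cdot a/\lambda$. If $\mu=0$, then also $\sup_t\|F^\lambda-T_{e,\Theta}F\|\to0$ in measure.
\end{lemma}

The values that a point meets in successive, ever finer layers behave like independent random variables. Fix $0<\eta<1/10$ and $0<q\le1/2$. Let $a$ be uniform on $A$. Let $\chi_1,\dots,\chi_m$ be independent of $a$ and of each other, equal to $1$ with probability $1-q$ and to $-(1-q)/q$ with probability $q$.

A \emph{scheme} is a choice of unit vectors $e_i$ and numbers $c_i$ that are measurable functions of $(a,\chi_1,\dots,\chi_{i-1})$. Starting from the path $F_0$ of $\bar\omega$ and from $h_0=0$, it generates
\[
b_i=c_i\chi_i,\qquad h_i=h_{i-1}+b_i,\qquad F_i=T_{e_i,b_i}F_{i-1}.
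\]
We require that $|c_i|\le q\eta$, and that $c_i=0$ whenever $|h_{i-1}|>\eta$.

\begin{lemma}
For every scheme and every open set $O$ of paths, there is a smooth Euler solution $\tilde\omega$ with
\[
|\tilde\omega_0-\bar\omega_0|\le4\eta,\qquad\sup_{t\le\tau}\|\tilde v-\bar v\|_2\le\eta,
\]
whose path $\tilde F(a,\cdot)$ lies in $O$ on a set of area at least $P(F_m\in O)-\eta$.
\end{lemma}

One more layer, the only one on which viscosity has an appreciable effect, turns the stretching into the desired change of $G$.

\begin{lemma}
Let $g^0\succeq\dots\succeq g^n\succeq\bar G$ be probability measures on $[-1,1]$. There is a constant $K$, depending only on them, on $\bar\omega_0$ and on $\eta$, with the following property. Put $t_j=j\tau/n$, and let $\tilde\omega$ be a smooth Euler solution with $|\tilde\omega_0-\bar\omega_0|\le4\eta$. Suppose that, outside a set of area $3\eta$, its path admits a unit vector $e$ with
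\begin{equation}
s_e(t_1)>L,\qquad s_e(t_{j+1})>K\,s_e(t_j)\quad(1\le j<n). \label{clock}
\end{equation}
Then for all small enough $\nu$ there is a smooth solution of (\ref{NS}) with
\[
|\omega|\le1+6\eta,\quad\sup_{t\le\tau}\|v-\tilde v\|_2\le\eta,\quad\max_{0\le j\le n}d(G(t_j),g^j)\le C\eta,\quad R\ge L/K,
\]
where $C$ is an absolute constant.
\end{lemma}

The three lemmas are proved in the Appendix. They reduce both theorems to questions about $2\times2$ matrices.

\subsection{Stretching near an arbitrary flow: proof of Theorem 2}

The key point is that a weak layer can double the stretching of \emph{any} path. Let $\Lambda=\|F(\tau)\|\ge1$, and let $e_\theta$ be the unit vector at angle $\theta$ from the direction least stretched by $F(\tau)$. At each time the ellipse $\{x:|F(t)x|\le1\}$ has area $\pi$. Computing this area in polar coordinates and integrating in time gives
\[
\int_{-\pi/2}^{\pi/2}J_{e_\theta}(\tau)\,d\theta=\pi\tau .
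\]
Moreover $|F(\tau)e_\theta|\ge\max(1/\Lambda,\,2\Lambda|\theta|/\pi)$, so that
\[
\int_{-\pi/2}^{\pi/2}\frac{d\theta}{|F(\tau)e_\theta|}\le\frac\pi\Lambda(1+2\ln\Lambda).
\]
Hence a vector $e$ that maximizes $J_e(\tau)|F(\tau)e|$ satisfies
\begin{equation}
J_e(\tau)\,|F(\tau)e|\ge\frac{\tau\Lambda}{1+2\ln\Lambda}. \label{gain}
\end{equation}
By (\ref{T}), $\|T_{e,b}F(\tau)\|\ge|b|J_e(\tau)|F(\tau)e|-\Lambda$. Therefore, for either sign of $b$,
\begin{equation}
\|T_{e,b}F(\tau)\|\ge2\Lambda\qquad\text{if}\quad|b|\ge3(1+2\ln\Lambda)/\tau. \label{double}
\end{equation}

Take $q=1/2$, so that $\chi_i=\pm1$, and put
\[
m=\lfloor\eta\tau^{2/3}/5\rfloor,\qquad b=9m/\tau .
\]
For large $\tau$ we have $m\ge1$ and $b\le q\eta$. Let $e_i$ be the maximizer for $F_{i-1}$ with the smallest polar angle. Let $c_i=b$ if $\|F_{i-1}(\tau)\|<2^m$ and $|h_{i-1}|\le\eta$, and $c_i=0$ otherwise. Since $1+2m\ln2\le3m$, each step with $c_i\ne0$ at least doubles the norm.

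The vorticities of the layers largely cancel. Indeed $h_i$ is a martingale, and Doob's inequality gives
\[
P\bigl(\max_i|h_i|>\eta\bigr)\le\frac{mb^2}{\eta^2}=\frac{81m^3}{\eta^2\tau^2}\le\eta .
\]
Thus $\|F_m(\tau)\|\ge2^m$ with probability at least $1-\eta$. By Lemma 2 there is an Euler solution $\tilde\omega$ with $\|\tilde F(a,\tau)\|>2^{m-1}$ outside a set of area $2\eta$.

Since $\|\nabla\tilde v\|_2=\|\tilde\omega\|_2\le2$ and the flow preserves area, the integral of $|\nabla\tilde v|$ along the trajectory over $[\tau-1,\tau]$ is at most $2/\eta$, outside a further set of area $\eta$. On the remaining set, the direction most stretched by $\tilde F(\tau)$ satisfies
\[
s_e(\tau)>L:=4^{m-1}\exp(-4/\eta).
\]
Apply Lemma 3 with $n=1$ and with $\eta$ a small absolute multiple of $\varepsilon$. Since $K$ does not depend on $\tau$, we get $\ln R\ge\ln(L/K)\ge\eta\tau^{2/3}/5$ for large $\tau$. This proves Theorem 2.

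\subsection{Stretching near a stationary flow: proof of Theorem 1}

Now the stretching has to go on throughout $[0,\tau]$. We enforce this with an increasing quadratic form, as in the method of invariant cones \cite{Woj}.

For almost every $a$, the path of a stationary flow can be written as
\begin{equation}
F_0(t)=B(t)\begin{pmatrix}1&\kappa t\\0&1\end{pmatrix}B(0)^{-1},\qquad\kappa\ge0,\quad\det B=\iota=\pm1, \label{floquet}
\end{equation}
with $B$ bounded in time. To see this, note that $\nabla\bar v=0$, and so $F_0=I$, almost everywhere on $\{\bar v=0\}$. By Sard's theorem and the coarea formula, almost every other point lies on a closed streamline, of period $t_a$ say. The matrix $F_0(t_a)$ fixes $\bar v(a)$, so it is conjugate to a shear. Define $B(0)$ and $\kappa$ by this conjugation, with a reflection if needed to make $\kappa\ge0$, and define $B(t)$ by (\ref{floquet}). Then $B$ is periodic, because $F_0(t+t_a)=F_0(t)F_0(t_a)$. All these choices can be made measurably in $a$.

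Hence there is $C_0\ge1$, independent of $\tau$, such that $\kappa\le C_0$ and $\|B\|=\|B^{-1}\|\le C_0$ outside a set of area $\eta$. On the exceptional set we put $c_i=0$.

Write a material vector of the final path as $B(t)z$ with $z=(x,y)$. Let $\theta_i(t)$ be the polar angle of $B^{-1}F_{i-1}e_i$, let $p_i=(\cos\theta_i,\sin\theta_i)$, and let $w_i=|Bp_i|^{-2}\in[C_0^{-2},C_0^2]$. By (\ref{gen}),
\begin{equation}
\dot z=(\kappa y,0)+\sum_i\iota b_iw_i\,(x\sin\theta_i-y\cos\theta_i)\,p_i. \label{z}
\end{equation}
So $Q:=xy$ obeys
\begin{equation}
\dot Q=\kappa y^2+\sum_i\iota b_iw_i\,(x^2\sin^2\theta_i-y^2\cos^2\theta_i). \label{Q}
\end{equation}

Put $m=\lceil6C_0^2\tau\rceil$, $q=\eta/2m$ and $b_*=\eta^2/2$. We use $2m$ layers, and set all later $c_i$ to zero as soon as some $\chi_i\ne1$.

1) The first $m$ layers have $\theta_i\equiv0$ and $\iota c_i=-b_*/m$. This direction is invariant under (\ref{floquet}) and under these layers.

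2) Divide $[0,\tau]$ into $m$ equal intervals. Layer $m+j$ has $\iota c_{m+j}=b_*/(2C_0^4m)$, and $e_{m+j}$ is chosen so that $\theta_{m+j}=\pi/2$ at the start of the $j$-th interval.

This is a scheme, since $|c_i|\le q\eta$ and $|h_i|\le2b_*<\eta$ before it stops. With probability at least $1-\eta$ all $\chi_i$ equal $1$, and we now assume this.

The matrix in (\ref{z}), and each of its partial sums, has norm at most $3C_0^2$. So $\theta_{m+j}$ moves by at most $1/2$ during the $j$-th interval, and $\sin^2\theta_{m+j}\ge1/2$ there. In (\ref{Q}) the first family contributes at least $b_*C_0^{-2}y^2$. The second removes at most half of this and adds at least $b_*x^2/(4C_0^6m)$. Therefore, for $\tau\ge1$,
\[
\dot Q\ge c_1\,(y^2+x^2/\tau),
\]
with $c_1>0$ independent of $\tau$.

Choose the unit vector $e=B(0)z(0)$ with $x(0)=y(0)$, so that $Q(0)\ge1/(2C_0^2)$. The last inequality gives both $\dot Q\ge c_1|z|^2/\tau$ and $\dot Q\ge2c_1Q/\sqrt\tau$. The first of these yields
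\[
s_e(t)\le C_0^2\,\tau\,Q(t)/c_1 .
\]
The second, with $|z|^2\ge2Q$ integrated over $[t+\tau/2n,\,t+\tau/n]$, yields
\[
s_e(t+\tau/n)\ge C_0^{-2}\,(\tau/n)\,Q(t)\exp(c_1\sqrt\tau/n).
\]
So for fixed $n$ and $K$, and large $\tau$, condition (\ref{clock}) holds with $L=\exp(c_1\sqrt\tau/n)$.

Choose $n$ such that $d(g_r,g_{r'})\le\eta$ for $|r-r'|\le1/n$, and put $g^j=g_{j/n}$. The paths satisfying (\ref{clock}) for some $e$ form an open set, so Lemmas 2 and 3 apply and give $d(G(t_j),g^j)\le C\eta$. For $t_j\le t\le t_{j+1}$, inequality (\ref{sandwich}) gives $d(G(t_j),G(t))=O(\sqrt\eta)$. Taking $\eta$ small proves Theorem 1.

\section{The moments and the statistical-mechanics approach}

\subsection{General considerations}

In the statistical theory the QSS is the mean $\omega_S=\Omega(\psi)$ of a Gibbs state
\begin{equation}
Z(\psi)^{-1}e^{-\beta\sigma\psi}\,\Pi(d\sigma),\qquad Z(\psi)=\int e^{-\beta\sigma\psi}\,\Pi(d\sigma), \label{gibbs}
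\end{equation}
where $\Pi$ is a positive measure and the area average of (\ref{gibbs}) equals $G(0)$.

Given an observed relation $\Omega$ and a value of $\beta$, one can always put $Z=\exp(-\beta\int\Omega\,d\psi)$. The measured changes of the moments, and the yardsticks defined recursively in \cite{CP}, are then
\[
\Delta_n=\Gamma_n(G(0))-\langle\Omega^n\rangle,\qquad\delta_n=\bigl\langle(-\beta)^{-n}Z^{(n)}/Z\bigr\rangle-\langle\Omega^n\rangle .
\]
It is stated in \cite{CP} that $\Delta_n=\delta_n$ for all $n$ if and only if the QSS is the statistical prediction. The derivation given there establishes that these identities are necessary. They are not sufficient.

\begin{theorem}
Let $G(0)$ give equal weights to $\sigma=\pm1$. There are $\beta<0$ and a smooth stationary flow $\omega_S=\Omega(\psi)$, with $\Omega$ strictly increasing and $|\omega_S|<1$, such that $\Delta_n=\delta_n$ for all $n$, while $\Omega$ is not the mean of (\ref{gibbs}) for any $\Pi$ and any temperature.
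\end{theorem}

\subsection{The counterexample}

Put $u=-\beta\psi$ and, for small $b\ge0$,
\[
z(u)=\cosh u+b\cos ku,\qquad V=\ln z,\qquad\Omega=V'(u).
\]
For $k$ in a bounded set and $b$ small, $V$ is even and uniformly convex on $[-1,1]$, and $|V'|<1$ there. Let $u(y)$ be the oscillation of amplitude $1$ of $u''=\beta V'(u)$, and choose $\beta<0$ so that its period is $2\pi$. This defines a stationary shear flow with $\omega_S=V'(u)$ and $Z=z$.

The values of $u$ are distributed with density proportional to $[V(1)-V(u)]^{-1/2}$. Hence $\langle z^{-1}\cos ku\rangle$ is a positive multiple of
\[
W(k,b)=\int_{-1}^1\frac{\cos ku\;du}{z(u)\sqrt{V(1)-V(u)}} .
\]
For $b=0$ the weight is $f(u)(1-u^2)^{-1/2}$, with $f$ smooth, even and positive. The endpoints give
\[
W(k,0)=f(1)\sqrt{2\pi/k}\,\cos(k-\pi/4)+O(1/k),
\]
so $W(k,0)$ has opposite signs at two values $0<k_1<k_2$. By continuity, for each small $b>0$ there is $k\in(k_1,k_2)$ with $W(k,b)=0$.

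For this $k$ we have $\langle z^{-1}\cos ku\rangle=0$, and so $\langle z^{-1}\cosh u\rangle=1$. It follows that $\langle z^{(n)}/z\rangle=1$ for even $n$. For odd $n$ this average vanishes by symmetry. These are the moments of $G(0)$, so $\Delta_n=\delta_n$ for all $n$.

Suppose now that $\Omega$ were the mean of a Gibbs state at inverse temperature $\alpha\beta$. Then $\alpha>0$, because $\Omega$ is increasing. The function $M(u)=\int e^{\alpha\sigma u}\Pi(d\sigma)$ is holomorphic in the strip $|\mathrm{Re}\,u|<1$ and satisfies $M'z=\alpha Mz'$ there. Hence $|M|$ is a constant multiple of $|z|^\alpha$ in the strip. But $|M(iy)|\le M(0)$, whereas $z(iy)=\cos y+b\cosh ky$ is unbounded. This contradiction proves Theorem 3.

The energy constraint does not exclude the example. The field $\mathrm{sign}\,\psi$ has more energy than $\omega_S$, by $\langle|\psi|\rangle>\langle\omega_S\psi\rangle$ and the Cauchy-Schwarz inequality. Deforming it continuously into fine stripes produces a field with distribution $G(0)$ and exactly the energy of $\omega_S$. Moreover, by Theorem 2, Navier-Stokes solutions pass from $G(0)$ to $\omega_S$ to any accuracy.

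What the test lacks is positivity. By Widder's theorem \cite{Widder}, a continuous function $Z$ on an open interval is the two-sided Laplace transform of a positive measure if and only if the kernel $Z((\psi+\psi')/2)$ is positive semidefinite. If this condition is added on the range of $\psi$, then (\ref{gibbs}) exists. The identities $\Delta_n=\delta_n$ then say that its area average has the moments of $G(0)$, and so equals $G(0)$ when the latter has bounded support.

\section{Conclusions}

Over many turnover times and near any smooth stationary flow, the sign of the diffusion coefficient and the condition $G\succeq\bar G$ are the only restrictions on the limiting evolution of the vorticity-area density. In particular, two flows can share their large-scale velocity and the whole past of $G$, to any accuracy, and then continue along any two admissible futures. A closure for $D$ must therefore rest on additional assumptions about the small scales.

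A change of order one in $G$ can be completed in the polylogarithmic time (\ref{twosided}), near any smooth Euler flow and without forcing. The moment test of the statistical theory has to be supplemented by a positivity condition.

Two limits should be kept in mind. First, our initial fields depend on $\nu$ and contain many separated scales, and $\nu_0(\tau)$ is not estimated. Thus (\ref{twosided}) concerns the Reynolds number $R$ of the finest initial scale, and does not settle the behaviour of one fixed initial field as $\nu\to0$. Second, the gap between the exponents $1$ and $3/2$ remains open.

\section{Appendix}

\subsection*{Proof of Lemma 1}

On the transported squares put $a=X_t^{-1}(x)$ and $\Phi=k_0\cdot a$. Then $\nabla\Phi=k$, $|k|=|Fe|$, and $\partial_t+v\cdot\nabla$ annihilates $a$ and $\Phi$.

Call $f(x,t,\Phi/\lambda)$ a \emph{profile} if $f$ is smooth, periodic in its last argument and supported over the transported support of $\Theta$. We allow $f$ to depend polynomially on $\lambda$. If $f$ has zero mean in $\xi$ and periodic primitive $\hat f$, then $f=\nabla\cdot(\lambda k|k|^{-2}\hat f)+O(\lambda)$. So a zero-mean profile is $O(\lambda)$ in $H^{-1}$.

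Let $P$ be the zero-mean solution of $-\partial_\xi^2P=\Theta_t$, and put $\psi'=\lambda^2|k|^{-2}P$. Its velocity and vorticity are
\[
v'=\lambda|k|^{-2}k^\perp\partial_\xi P+\lambda^2f_1,\qquad\omega'=\Theta_t+\lambda f_2,
\]
with zero-mean profiles $f_1,f_2$. Insert $\omega^*=\omega+\omega'$ and $v^*=v+v'$ in (\ref{NS}). The residual is
\[
\mathcal R=\bigl[(\partial_t+v\cdot\nabla-\nu\Delta)\omega'+v'\cdot\nabla\omega\bigr]+v'\cdot\nabla\omega'-\nu\Delta\omega .
\]
Since $\partial_t\Theta_t=\mu|k|^2\partial_\xi^2\Theta_t$ at fixed $a$, the bracket is $\lambda$ times a zero-mean profile. Since $k^\perp\cdot k=0$, the operator $v'\cdot\nabla$ maps a profile to $\lambda$ times a profile. Hence $v'\cdot\nabla\omega'$ is $O(\lambda)$, and it is the curl of $v'\cdot\nabla v'=O(\lambda^2)$. Altogether,
\[
\|\mathcal R\|_\infty=O(\lambda),\quad\|\mathcal R\|_{H^{-1}}=O(\lambda^2),\quad\|\nabla v^*\|_\infty=O(1),\quad\|\nabla^2v^*\|_\infty=O(1/\lambda).
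\]

Let $\omega^\lambda$ be the global smooth solution with initial value $\omega^*(0)$. The field $v^*$ solves the velocity equation with a force that is $O(\lambda^2)$ in $L^2$. The energy estimate for the difference gives
\[
\frac d{dt}\|v^\lambda-v^*\|_2\le\|\nabla v^*\|_\infty\|v^\lambda-v^*\|_2+O(\lambda^2),
\]
so $\|v^\lambda-v^*\|_2=O(\lambda^2)$. Next,
\[
(\partial_t+v^\lambda\cdot\nabla-\nu\Delta)(\omega^\lambda-\omega^*)=-(v^\lambda-v^*)\cdot\nabla\omega^*-\mathcal R,
\]
and the right-hand side is $O(\lambda)$ in $L^2$. Hence $\|\omega^\lambda-\omega^*\|_2=\|\nabla v^\lambda-\nabla v^*\|_2=O(\lambda)$. This proves all assertions except the last.

Let $\mu=0$ and let $X^*$ be the flow of $v^*$. Then $X^*-X=O(\lambda)$. Along $X^*$ we have $\dot\Phi=k\cdot v'=O(\lambda^2)$, so the phase $\Phi/\lambda$ changes only by $O(\lambda)$. Therefore $\nabla v^*(X_t^*(a),t)$ equals (\ref{gen}), with $b=\Theta(a,k_0\cdot a/\lambda)$, up to $O(\lambda)$.

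Gronwall's inequality and area preservation give $\|X^\lambda_t-X^*_t\|_2=O(\lambda^2)$. With the bounds above, $\nabla v^\lambda(X^\lambda_t(a),t)$ then differs from (\ref{gen}) by $O(\lambda)$ in $L^2(da\,dt)$. The time integral of this difference tends to zero in measure, and (\ref{gen}) is uniformly bounded. Gronwall's inequality for the equation of $F^\lambda$ finishes the proof.

\subsection*{Proof of Lemma 2}

By induction on $i$ we construct smooth Euler solutions $\omega^\ell$, $\ell=1,2,\dots$, and partitions $\{A^\ell_w\}$ of $A$, indexed by the outcomes $w$ of $(\chi_1,\dots,\chi_i)$. As $\ell\to\infty$ they satisfy:

(i) the indicator of $A_w^\ell$ tends weakly to the constant $P(w)$;

(ii) on $A_w^\ell$, both $\omega_0^\ell-\bar\omega_0-h_i(\cdot,w)$ and $\sup_t\|F^\ell-F_i(\cdot,w)\|$ tend to zero in measure;

(iii) $\limsup\|\omega_0^\ell-\bar\omega_0\|_\infty\le3\eta$ and $\sup_t\|v^\ell-\bar v\|_2\to0$.

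For $i=0$ take $\omega^\ell=\bar\omega$. For the induction step, fix $\ell$ and set $e=e_{i+1}(\cdot,w)$ and $c=c_{i+1}(\cdot,w)$ on $A_w^\ell$. Replace $c$ by zero outside the open set $U=\{|\omega_0^\ell-\bar\omega_0|<2\eta\}$. By (ii) this affects an area tending to zero, because $c_{i+1}=0$ where $|h_i|>\eta$.

Approximate $e$ in measure by a field that is constant on each of finitely many disjoint squares. Approximate $c$ in measure by a smooth function, bounded by $q\eta$ and compactly supported in the part of $U$ covered by the squares. Let $\chi(\xi)$ be a periodic step function with the law of $\chi_{i+1}$, and mollify it; this preserves its zero mean and the bound $1/q$.

Apply Lemma 1 to $\omega^\ell$ with $\mu=0$ and $\Theta=c\chi$. Split each $A_w^\ell$ according to the value of the step function at $k_0\cdot a/\lambda$, and arbitrarily outside the squares. As $\lambda\to0$, inside the squares, the indicators of the two pieces tend weakly to $1-q$ and $q$ times that of $A^\ell_w$.

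For each $\ell$, take the approximations fine enough and then $\lambda$ small enough. This gives (i) at level $i+1$. Property (ii) follows from Lemma 1 and the continuity of $T_{e,b}F$ in $(e,b,F)$. Property (iii) holds because $|\Theta|\le\eta$ and $\Theta$ is supported in $U$.

Finally, since $O$ is open, (i) and (ii) at $i=m$ imply that the lower limit of the area of $\{F^\ell\in O\}$ is at least $P(F_m\in O)$. Take $\tilde\omega=\omega^\ell$ with $\ell$ large.

\subsection*{Proof of Lemma 3}

By Strassen's theorem there is a martingale $Z_{n+1}=\bar\omega_0(a),Z_n,\dots,Z_0$ in which $Z_j$ has law $g^j$ for $j\le n$. We realize $Z_{j-1}$ as a function of $Z_j$ and of an independent uniform angle $\xi_j$. Then $f(a,\xi_1,\dots,\xi_{n+1}):=Z_0$ has $|f|\le1$, and its average $f_j$ over $\xi_1,\dots,\xi_j$ equals $Z_j$.

Mollify $f$ in $a$ and take Fej\'er means in the angles. This keeps $|f|\le1$ and makes $f$ a trigonometric polynomial, of degree $p$ say, with smooth coefficients. We can arrange that each $f_j$ changes by at most $\eta$ in $L^1$, and that $|f_{n+1}-\bar\omega_0|\le\eta$ everywhere. Put $K=H^2$, where $H$ will be large depending only on $f$ and $\eta$.

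By continuity and Vitali's covering theorem, there are finitely many disjoint squares, covering all but an area $4\eta$, with the following property. On each square there are a constant $e$ and constants $s_j$ such that
\[
s_j\le s_e(a,t_j)\le2s_j,\qquad s_1\ge L,\qquad s_{j+1}\ge H^2s_j .
\]
Choose $\mu>0$ with $2\mu s_n\le1/H$ on all squares. On each square put
\[
N_j=\bigl\lceil(H/\mu s_j)^{1/2}\bigr\rceil\quad(1\le j\le n),\qquad N_{n+1}=1 .
\]
Then $N_j\ge HN_{j+1}/2$ and
\begin{equation}
\mu N_j^2s_e(a,t_j)\ge H\quad(1\le j\le n),\qquad\mu N_{j+1}^2s_e(a,t_j)\le8/H\quad(0\le j\le n). \label{N}
\end{equation}
Let $0\le\zeta\le1$ be a smooth cutoff, supported in the squares and equal to $1$ outside an area $5\eta$. Define
\[
\Theta(a,\xi)=\zeta(a)\,\bigl[f(a,N_1\xi,\dots,N_{n+1}\xi)-f_{n+1}(a)\bigr].
\]

Consider a harmonic $\exp(i\sum l_j\xi_j)$ of $f$ whose first nonzero coefficient is $l_{j_0}$. For large $H$, its frequency in $\xi$ has modulus between $N_{j_0}/2$ and $2pN_{j_0}$. In particular $\Theta$ has zero mean. By (\ref{N}), at time $t_j$ this harmonic has been multiplied by at most $\exp(-H/4)$ if $j_0\le j$, and by $1+O(p^2/H)$ if $j_0>j$. Hence, for large $H$,
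\[
\bigl|\Theta_{t_j}-\zeta\,[f_j(a,N_{j+1}\xi,\dots,N_{n+1}\xi)-f_{n+1}]\bigr|\le\eta .
\]

The same frequency bound shows that each fixed nonconstant harmonic has zero average along $(N_1\xi,\dots,N_{n+1}\xi)$ once $H$ is large. By Weyl's criterion this vector equidistributes as $H\to\infty$, uniformly over the admissible $N_j$. So for large $H$ and uniform $(a,\xi)$, the law of $f_j(a,N_{j+1}\xi,\dots)$ is within $2\eta$ of $g^j$.

Now apply Lemma 1 to $\tilde\omega$, with $\lambda=(\nu/\mu)^{1/2}$. As $\nu\to0$, $G(t_j)$ tends to the law of $\tilde\omega_0(a)+\Theta_{t_j}(a,\xi)$ with uniform $(a,\xi)$. Since $|\tilde\omega_0-f_{n+1}|\le5\eta$, this law is within $C\eta$ of $g^j$. Furthermore
\[
|\omega_0|\le|\zeta f+(1-\zeta)f_{n+1}|+5\eta+O(\lambda)\le1+6\eta,
\]
and the maximum principle preserves this bound. Finally $|\partial_\xi\Theta|^2\le C_fN_1^2$, with $C_f$ depending only on $f$, and $\mu N_1^2\le4H/L$. Thus, for $H\ge5C_f$ and small $\nu$,
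\[
1/R=\mu\max|\partial_\xi\Theta|^2+O(\lambda)\le5C_fH/L\le K/L .
\]

\subsection*{Proof of (\ref{limit})}

The first inequality is (\ref{sandwich}). For the second we combine the variance formula of \cite{DE} with the logarithmic estimate of \cite{CDL}.

Run two diffusions $Y,Y'$ in the plane backwards from time $t$, with drift $-v$ and independent noises $\sqrt{2\nu}\,dW$, from a common uniformly distributed point. Each remains uniform modulo the periods. The Feynman-Kac formula gives, at the end of the run,
\[
\langle\omega_0^2\rangle-\langle\omega^2(t)\rangle=\tfrac12E\,|\omega_0(Y)-\omega_0(Y')|^2 .
\]
With $\varrho=|Y-Y'|^2/\nu$, concavity of the logarithm gives
\[
|\omega_0(Y)-\omega_0(Y')|^2\le\min(16,\varrho/R)\le\frac{16\ln(1+\varrho)}{\ln(1+16R)} .
\]
By It\^o's formula, $E\ln(1+\varrho)$ starts from zero and grows at a rate of at most
\[
8+2E\,\frac{|v(Y)-v(Y')|}{|Y-Y'|}.
\]
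The quotient is at most $C[\mathcal M(Y)+\mathcal M(Y')]$, where $\mathcal M$ is the Hardy-Littlewood maximal function of $|\nabla v|$. Its expectation is therefore at most $C\|\nabla v\|_2=C\|\omega\|_2\le2C$. Hence $E\ln(1+\varrho)\le Ct$, which proves (\ref{limit}).

\end{document}
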